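\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Tk}{\mathcal{T}}
\newcommand{\DD}{\mathbf{D}}

\begin{document}
\title[A short proof of Lee's degree gap]{A short proof of Lee's degree gap for the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of C.~Lee states that if a link diagram is not $+$-adequate, then the minimum degree of the $n$th colored Jones polynomial exceeds the standard diagrammatic lower bound by at least $n-2$. We give a short proof, which expands the Kauffman bracket once and removes at most one cabled curl from each term. A refinement of the argument replaces $n-2$ by $\binom{n-1}{2}$, which is best possible.
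\end{abstract}

\maketitle

\section{Introduction}

The \emph{colored Jones polynomial} assigns to an oriented link $K\subset S^3$ a Laurent polynomial $J_K^n(q)$ in $q^{1/2}$ for each $n\geq 2$, beginning with the Jones polynomial at $n=2$. Much of what is known about its relation to the topology of $K$ comes from its extreme degrees and coefficients.

Kauffman's state sum \cite{Kau87} turns any diagram $D$ of $K$ into a lower bound $h_n(D)$ for the minimum degree $d(n)$ of $J_K^n(q)$, see \eqref{eq:h}. The bound is attained when $D$ is \emph{$+$-adequate} in the sense of Lickorish and Thistlethwaite \cite{LT88, Lic97}. In that case the lowest coefficients stabilize to a power series, the \emph{tail}, by work of Dasbach and Lin \cite{DL06}, Armond \cite{Arm13}, and Garoufalidis and L\^e \cite{GL15}.

A diagram that is not $+$-adequate can still have $d(2)=h_2(D)$, as Manch\'on showed \cite{Man04}. Kalfagianni and Lee \cite{KL14} proved that equality fails for every $n>2$, and Lee then proved that the gap grows with $n$.

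\begin{thm}[{Lee \cite[Theorem 1.1]{Lee}}]\label{thm:main}
If a diagram $D$ of a link $K$ is not $+$-adequate, then $d(n)\geq h_n(D)+n-2$ for all $n>2$.
\end{thm}

Lee uses this to define, for every link, a power series that vanishes exactly when the link is not $+$-adequate. Two other approaches to the gap are known. The vanishing of Rozansky's tail homology \cite{Roz14}, proved in \cite{Lee18}, gives a linear gap of smaller slope. For knots, Kalfagianni and Lee \cite{KL23} use fusion to obtain a gap of at least $p(D)n^2+O(n)$ with $p(D)>0$. This gives the inequality of Theorem \ref{thm:main} once $n$ is large in terms of $D$.

Our purpose is to give a short proof of Theorem \ref{thm:main}. It occupies Section \ref{sec:main} and assumes only textbook properties of the Jones--Wenzl projector. We keep two ideas from Lee's proof. One is to sort states by the last strip between parallel state circles that they leave untouched \cite[Lemma 3.7]{Lee}. The other is to lower the degree by removing curls \cite[Lemma 3.5]{Lee}.

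In \cite{Lee} the distinguished crossing is surrounded by four projectors and is partly resolved. The main work there is to reduce the resulting skeins to skeins coming from an unknot, by detaching circles from the projectors one at a time and bounding the error at each step \cite[Lemmas 3.3 and 3.6]{Lee}. We leave the whole cabled crossing unresolved and put projectors at only two of its four ends. The untouched strip then encloses a curl that carries no projector, and an exact identity removes it. The detaching lemmas, the comparison of truncated series, and the grouping of states into classes are no longer needed.

Section \ref{sec:sharp} plays no part in that proof. There we estimate the same expansion more carefully and obtain the optimal gap, which to our knowledge is new.

\begin{thm}\label{thm:sharp}
If a diagram $D$ of a link $K$ is not $+$-adequate, then $d(n)\geq h_n(D)+\binom{n-1}{2}$ for all $n\geq 2$. There is such a diagram for which equality holds for all $n$.
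\end{thm}

Taking mirror images gives the corresponding statements about $-$-adequacy and the maximum degree.

\section{Preliminaries}

\subsection{Skein theory and the colored Jones polynomial}
Our reference is \cite{Lic97}. We work over $\mathbb{Q}(A)$. The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Degrees add under products, and the degree of a sum is at most the largest degree of a term.

Diagrams lie in $S^2$ or in a disc and are subject to the Kauffman relations. A crossing equals $A$ times its \emph{$+$-resolution} plus $A^{-1}$ times its \emph{$-$-resolution}, and a disjoint circle may be replaced by the factor $-A^2-A^{-2}$. These relations imply invariance under the second and third Reidemeister moves. A diagram $\Sk$ in $S^2$ equals a scalar $\langle\Sk\rangle$ times the empty diagram.

The Temperley--Lieb algebra $TL_n$ has as a basis the crossingless matchings of $n$ points on the top and $n$ points on the bottom of a rectangle. We write $e_1,\dots,e_{n-1}$ for its usual generators and put
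\[\Delta_n=(-1)^n\,\frac{A^{2(n+1)}-A^{-2(n+1)}}{A^2-A^{-2}},\qquad\text{so that }\deg\Delta_n=2n.\]
The \emph{Jones--Wenzl projector} $f_n\in TL_n$ is drawn as a box, and its closure in $S^2$ has bracket $\Delta_n$. It has the following properties, see \cite{Wen87} and \cite[Chapter 13 and Lemma 14.1]{Lic97}.
\begin{enumerate}[(i)]
\item A cap joining two adjacent points on one side of $f_n$ gives zero. A copy of $f_j$ attached to $j\leq n$ adjacent strands of $f_n$ is absorbed. In particular $f_n^2=f_n$.
\item We have $f_1=1$ and $f_{n+1}=f_n\bigl(1-\frac{\Delta_{n-1}}{\Delta_n}e_n\bigr)f_n$ in $TL_{n+1}$.
\item Attaching the $n$-cable of a negative curl to $f_n$ multiplies it by $(-1)^nA^{-n(n+2)}$. For a positive curl the factor is $(-1)^nA^{n(n+2)}$.
\end{enumerate}
Here a curl is \emph{negative} if it is the $-$-resolution of its crossing that splits off a circle.

\begin{defn}
Let $D$ be a diagram of $K$ with writhe $\omega(D)$. Let $\DD^n$ be its blackboard $n$-cable with $f_n$ inserted in each component. The unreduced colored Jones polynomial is
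\[J_K^n(q)=\bigl((-1)^{n-1}q^{(n^2-1)/4}\bigr)^{\omega(D)}\,\langle\DD^{n-1}\rangle\big|_{A=q^{-1/4}}.\]
\end{defn}

Since $f_n$ is idempotent and slides along the cable, further copies of it may be inserted anywhere along the cable without changing the bracket.

\subsection{Semi-adequate links}
Let $c(D)$ be the number of crossings of $D$. Let $s_+(D)$ be the set of circles obtained by taking the $+$-resolution at every crossing.

\begin{defn}
The diagram $D$ is \emph{$+$-adequate} if the two arcs replacing each crossing lie on different circles of $s_+(D)$. It is \emph{$-$-adequate} if its mirror image is $+$-adequate, and \emph{adequate} if it is both. A link has one of these properties if one of its diagrams does.
\end{defn}

As in \cite{Lee}, put
\begin{equation}\label{eq:h}
H_n(D)=n^2c(D)+2n|s_+(D)|,\qquad h_n(D)=-\tfrac14H_{n-1}(D)+\tfrac{n^2-1}{4}\,\omega(D).
\end{equation}
The definitions give
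\begin{equation}\label{eq:convert}
4\bigl(d(n+1)-h_{n+1}(D)\bigr)=H_n(D)-\deg\langle\DD^n\rangle .
\end{equation}

A \emph{skein} will mean a diagram $\Sk$ that may contain projectors. Let $c(\Sk)$ be its number of crossings. Let $\Sk_+$ be the result of taking the $+$-resolution at every crossing and replacing every projector by the identity, and let $v(\Sk)$ be the number of circles of $\Sk_+$.

A \emph{segment} is an arc that meets a crossingless diagram exactly in its endpoints. \emph{Surgery} along it cuts the diagram at both endpoints and reconnects it by two parallel copies of the segment. In $S^2$, a surgery either merges two circles or splits one into two.

The inequality in the next lemma combines Kauffman's bound with \cite[Lemma 4]{Arm13}. The proof treats crossings and projectors in the same way.

\begin{lem}\label{lem:expand}
For any skein $\Sk$ there is a finite set of disjoint segments on $\Sk_+$, each joining two neighboring strands at a former crossing or projector, such that
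\begin{equation}\label{eq:expand}
\Sk=A^{c(\Sk)}\sum_{\sigma}\lambda_\sigma\,\Sk_\sigma,\qquad \deg\lambda_\sigma=-2|\sigma|.
\end{equation}
Here $\sigma$ runs over the subsets of this set, called \emph{states}, and $\Sk_\sigma$ is obtained from $\Sk_+$ by surgery along $\sigma$. If $\Sk$ lies in $S^2$, then
\begin{equation}\label{eq:basic}
\deg\langle\Sk\rangle\leq c(\Sk)+2v(\Sk).
\end{equation}
\end{lem}

\begin{proof}
Read in the direction of its $+$-resolution, a crossing is $A(1+A^{-2}e_1)$. By (ii) and induction, a projector is a product of factors $1+\lambda e_i$ with $\deg\lambda=-2$. For each factor of either kind, draw a segment between the two strands involved. Surgery along it turns $1$ into $e_i$, so multiplying out gives \eqref{eq:expand}. In $S^2$ the diagram $\Sk_\sigma$ has at most $v(\Sk)+|\sigma|$ circles, each contributing degree $2$. This gives \eqref{eq:basic}.
\end{proof}

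A cabled crossing is a braid on $2n$ strands whose $+$-resolution is the identity. Hence $\DD^n_+$ consists of $n$ parallel copies of each circle of $s_+(D)$, and \eqref{eq:basic} reads $\deg\langle\DD^n\rangle\leq H_n(D)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By \eqref{eq:convert}, it suffices to prove the following statement about the bracket.

\begin{thm}\label{thm:bracket}
If $D$ is not $+$-adequate, then $\deg\langle\DD^n\rangle\leq H_n(D)-4(n-1)$ for all $n\geq1$.
\end{thm}

Choose a crossing whose two resolving arcs lie on the same circle $S$ of $s_+(D)$. Draw it in a square $Q$ with the over-strand horizontal, so that its $+$-resolution joins the top side to the left side and the right side to the bottom side. Since $S$ is a single embedded circle, its two arcs outside $Q$ join the top to the right and the left to the bottom.

Now pass to $\DD^n$. Keep the given projectors outside $Q$, and insert two more inside $Q$, at the \emph{left} and \emph{bottom} ends of the cabled crossing. Outside $Q$, the diagram $\DD^n_+$ has $n$ parallel arcs $T_1,\dots,T_n$ from the top side to the right side, numbered starting from the upper right corner. See Figure \ref{fig:curl}(a). They lie on $n$ different circles of $\DD^n_+$, namely the copies of $S$. For $1\leq i<n$, call the strip between $T_i$ and $T_{i+1}$ the \emph{$i$th strip}. Segments join neighboring parallel strands, so any segment in the $i$th strip runs from $T_i$ to $T_{i+1}$.

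\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\begin{scope}
\draw[dotted] (-1.4,-1.4) rectangle (4,4);
\foreach \i in {1,2,3}{
 \draw (-1.4,\i)--(.3,\i)--(4-\i,3.7)--(4-\i,4);
 \draw (\i,-1.4)--(\i,.3)--(3.7,4-\i)--(4,4-\i);
 \draw (4,4-\i) arc (-90:180:\i);}
\node at (-.5,-.5) {\small $Q$};
\node at (6.8,6.7) {\small $T_n$};
\node at (1.3,-2.5) {(a)};
\end{scope}
\begin{scope}[xshift=11.5cm]
\draw[dotted] (-1.4,-1.4) rectangle (4,4);
\foreach \i in {1,2,3}{\draw (\i,-1.4)--(\i,4);}
\foreach \i in {1,2,3}{\draw[white,line width=4pt] (.5,\i)--(3.5,\i); \draw (-1.4,\i)--(4,\i);}
\foreach \i in {1,2}{\draw (4,4-\i) arc (-90:180:\i);}
\draw[dashed] (4,1.5) arc (-90:180:2.5);
\draw[fill=white] (-.8,.6) rectangle (-.2,3.4);
\draw[fill=white] (.6,-.8) rectangle (3.4,-.2);
\node at (6.3,6.3) {\small $\gamma$};
\node at (1.3,-2.5) {(b)};
\end{scope}
\begin{scope}[xshift=23cm]
\draw[dotted] (-1.4,-1.4) rectangle (4,4);
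\draw (1,-1.4)--(1,4);
\draw (2,-1.4)--(2,1.5) arc (0:90:.5);
\draw (3,-1.4)--(3,1.5) arc (0:90:1.5);
\draw[white,line width=4pt] (.5,1)--(3.5,1) (.5,2)--(1.4,2) (.5,3)--(1.4,3);
\draw (-1.4,1)--(4,1) (-1.4,2)--(1.5,2) (-1.4,3)--(1.5,3);
\draw[fill=white] (-.8,.6) rectangle (-.2,3.4);
\draw[fill=white] (.6,-.8) rectangle (3.4,-.2);
\node at (1.3,-2.5) {(c)};
\end{scope}
\end{tikzpicture}
\caption{Here $n=3$ and $j=2$. (a) The arcs $T_i$ in $\DD^n_+$. (b) An untouched strip encloses a cabled curl. (c) The curl removed.}
\label{fig:curl}
\end{figure}

Apply \eqref{eq:expand} only to the part of $\DD^n$ outside $Q$. This gives
\begin{equation}\label{eq:sum}
\langle\DD^n\rangle=\sum_\sigma A^{n^2(c(D)-1)}\lambda_\sigma\,\langle X_\sigma\rangle .
\end{equation}
The skein $X_\sigma$ agrees with $\DD^n$ inside $Q$, and has neither crossings nor projectors outside $Q$.

\subsection*{Strategy for the proof of Theorem \ref{thm:bracket}}
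We show that every term of \eqref{eq:sum} satisfies the bound by itself. Fix $\sigma$. Let $j$ be the largest index such that the $j$th strip contains no segment of $\sigma$, and put $j=0$ if there is no such index. Each strip beyond the $j$th forces two circles to merge, while the $j$th strip encloses a curl on $j$ strands.

\begin{lem}\label{lem:merge}
We have $v(X_\sigma)\leq n|s_+(D)|+|\sigma|-2(n-1-j)$.
\end{lem}

\begin{proof}
The diagram $(X_\sigma)_+$ is obtained from the $n|s_+(D)|$ circles of $\DD^n_+$ by surgery along $\sigma$. For each $i$ with $j<i<n$, choose a segment of $\sigma$ in the $i$th strip, and perform these $n-1-j$ surgeries first. Each of them merges two circles. Each remaining surgery adds at most one circle.
\end{proof}

\begin{lem}\label{lem:curl}
We have $\deg\langle X_\sigma\rangle\leq n^2+2v(X_\sigma)-2j(j+1)$.
\end{lem}

\begin{proof}
For $j=0$ this is \eqref{eq:basic}, so let $j\geq1$. Deleting a circle that lies outside $Q$ lowers both sides by $2$, so we may assume that there are none.

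The core arc $\gamma$ of the $j$th strip is disjoint from $X_\sigma$ and cuts the disc outside $Q$ in two. Hence the arcs of $X_\sigma$ outside $Q$ join the $2j$ endpoints of $T_1,\dots,T_j$ among themselves.

Suppose that one of these arcs has both ends on the same side of $Q$. Then an innermost such arc joins adjacent points. Pull it through the cabled crossing by second Reidemeister moves. It caps off the projector at the opposite end, so $\langle X_\sigma\rangle=0$ by (i).

Otherwise the $j$ arcs are nested around the upper right corner, as in Figure \ref{fig:curl}(b). Together with the $j^2$ crossings nearest that corner, they form the $j$-cable of a curl. The curl is negative, because the $-$-resolution joins the top to the right. Let $X'$ be the skein with this curl removed, as in Figure \ref{fig:curl}(c). By (i), we can draw a copy of $f_j$ out of the left projector, slide it to the curl, apply (iii), and slide it back. Thus
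\[\langle X_\sigma\rangle=(-1)^jA^{-j(j+2)}\langle X'\rangle .\]
Removing a negative curl has the same effect as taking its $+$-resolution, so $v(X')=v(X_\sigma)$. Since $c(X')=n^2-j^2$, the lemma follows from \eqref{eq:basic} applied to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
By Lemmas \ref{lem:curl} and \ref{lem:merge}, the term of \eqref{eq:sum} indexed by $\sigma$ has degree at most
\begin{align*}
n^2c(D)-2|\sigma|+2v(X_\sigma)-2j(j+1)&\leq H_n(D)-4(n-1-j)-2j(j+1)\\
&=H_n(D)-4(n-1)-2j(j-1).
\end{align*}
Since $j(j-1)\geq0$, this proves Theorem \ref{thm:bracket}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Sharpening the gap}\label{sec:sharp}

To prove Theorem \ref{thm:sharp}, we collect the terms of \eqref{eq:sum} according to the matching that they produce outside $Q$, and we improve both estimates.

Number the points on the top of a rectangle $1,\dots,m$ from left to right, and do the same on the bottom. For a matching $M\in TL_m$, let $\|M\|$ be the sum of $|a-b|$ over its arcs, where $a$ and $b$ are the numbers at the two ends of the arc.

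The next lemma replaces Lemma \ref{lem:merge}. For a single projector or a single colored crossing, the coefficients in question are known explicitly \cite{FK97, Haj17}. Estimates for the part of a cabled diagram outside a twist region also underlie \cite{LeeNA} and \cite{KL23}.

\begin{lem}\label{lem:length}
Let $\Tk$ be a skein in a rectangle such that $\Tk_+$ is the identity of $TL_m$ together with $v(\Tk)$ circles. Then the coefficient of a matching $M$ in $\Tk$ has degree at most $c(\Tk)+2v(\Tk)-\|M\|$.
\end{lem}

\begin{proof}
Let $\sigma$ be a state such that $\Tk_\sigma$ consists of $M$ and $u$ circles. By \eqref{eq:expand}, it suffices to show that $u+\frac12\|M\|\leq v(\Tk)+|\sigma|$.

The complement of $\Tk_+$ has $m+1+v(\Tk)$ regions. Removing a thin band around each segment of $\sigma$ cuts them into at most $m+1+v(\Tk)+|\sigma|$ \emph{pieces}. Each region of $\Tk_\sigma$ consists of one or more pieces, joined by bands. Exactly $u$ of these regions miss the boundary of the rectangle, and they account for at least $u$ pieces.

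We now count pieces in the regions that meet the boundary. Let $R_0,\dots,R_m$ be the regions of $\Tk_+$ that meet the boundary, from left to right. Let $d_i$ be the number of arcs of $M$ with exactly one end numbered at most $i$, so that $\sum_i d_i=\|M\|$. Take a path in $R_i$ from the bottom of the rectangle to the top, transverse to the bands. It passes alternately through pieces and bands, and crosses $\Tk_\sigma$ once at each change.

The regions of $\Tk_\sigma$ are the vertices of a tree whose edges are the components of $\Tk_\sigma$, and our path gives a walk in this tree. The geodesic between the ends of the walk consists of the $d_i$ arcs just counted, so all its vertices are regions that meet the boundary. The walk visits each of these vertices. By parity, $d_i$ is even, and the path is in a piece whenever it visits one of the $1+d_i/2$ vertices at even distance from the start. So at least $1+d_i/2$ pieces of $R_i$ lie in regions that meet the boundary. Summing over $i$ gives
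\[u+(m+1)+\tfrac12\|M\|\leq m+1+v(\Tk)+|\sigma|.\qedhere\]
\end{proof}

Return to the square $Q$ of Section \ref{sec:main}. From now on let $0\leq k\leq n$ and $j=n-k$. Let $M_k$ be the matching outside $Q$ with $j$ arcs around each of the upper right and lower left corners, and $k$ arcs around each of the other two corners. Let $Z_k$ be the skein formed by $M_k$ and the contents of $Q$. The following lemma replaces Lemma \ref{lem:curl}.

\begin{lem}\label{lem:Z}
We have $\deg\langle Z_k\rangle\leq k(k+2)-j(j+2)+2n-2jk$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\begin{scope}
\foreach \s in {1,-1}{\begin{scope}[xscale=\s]
\draw[thick] (2,2) arc (-90:180:.7)--(1.3,0);
\draw[white,line width=6pt] (.8,2)--(1.8,2) (.8,1)--(1.8,1);
\draw[thick] (0,2)--(2,2);
\draw[thick] (0,1)--(2.3,1) arc (90:-180:1);
\end{scope}}
\draw[fill=white] (-.2,.65) rectangle (.2,2.35);
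\draw[fill=white] (-1.7,-.1) rectangle (1.7,.3);
\node at (0,2.8) {\small $P$}; \node at (0,-.55) {\small $P'$};
\node at (3.05,2.9) {\small $j$}; \node at (3.65,0) {\small $k$};
\node at (-3.05,2.9) {\small $k$}; \node at (-3.65,0) {\small $j$};
\node at (0,-1.7) {$Z_k$};
\end{scope}
\begin{scope}[xshift=10cm]
\foreach \s in {1,-1}{\begin{scope}[xscale=\s]
\draw[thick] (0,1)--(.7,1) arc (90:0:.6)--(1.3,0);
\draw[thick] (0,2)--(1.3,2) arc (90:0:2) arc (0:-180:1);
\end{scope}}
\draw[fill=white] (-.2,.65) rectangle (.2,2.35);
\draw[fill=white] (-1.7,-.1) rectangle (1.7,.3);
\node at (0,2.8) {\small $P$}; \node at (0,-.55) {\small $P'$};
\node at (1.55,1.05) {\small $j$}; \node at (3.65,0) {\small $k$};
\node at (-1.55,1.05) {\small $k$}; \node at (-3.65,0) {\small $j$};
\node at (0,-1.7) {$Y_k$};
\end{scope}
\end{tikzpicture}
\caption{The projector $P$ absorbs all the crossings of $Z_k$. The labels count parallel strands.}
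\label{fig:Z}
\end{figure}

\begin{proof}
Call the left projector $P$ and the bottom projector $P'$. Slide $P$ to the right, past $k$ of the vertical strands, as in Figure \ref{fig:Z}. To the right of $P$, the upper $j$ strands make a negative curl and then pass under the other $k$ strands. Remove the curl as in Lemma \ref{lem:curl}. By (i), the projector then absorbs the remaining $jk$ crossings one at a time, each with the same factor $A^{\pm1}$. To the left of $P$ we have the mirror image of this picture with $j$ and $k$ exchanged, so the $jk$ crossings there give the inverse factors. Hence
\[\langle Z_k\rangle=(-1)^nA^{k(k+2)-j(j+2)}\langle Y_k\rangle,\]
where $Y_k$ is the crossingless skein in Figure \ref{fig:Z}.

In $Y_k$, the left side of $P$ is joined to the points $1,\dots,k$ on the top of $P'$ and the points $1,\dots,j$ on its bottom. The right side of $P$ is joined to the other $n$ points of $P'$. Expand $P'$ in matchings. By (i), only the matching $M$ that joins the first set of points to the second contributes, and it closes $P$ up to give $\Delta_n$. Subtracting the numbers in the first set from those in the second, we find
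\[\|M\|\geq n(n+1)-k(k+1)-j(j+1)=2jk.\]
Lemma \ref{lem:length} applied to $P'$ now gives $\deg\langle Y_k\rangle\leq 2n-2jk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Tk$ be the part of $\DD^n$ outside $Q$. Number its endpoints $1,\dots,2n$ along each of the two arcs of $\partial Q$ from the upper right corner to the lower left corner. The arcs of $\Tk_+$ join equal numbers. So Lemma \ref{lem:length} applies, with $m=2n$ and $c(\Tk)+2v(\Tk)=H_n(D)-n^2-2n$.

Expand $\Tk$ in matchings. As in Lemma \ref{lem:curl}, a matching contributes zero to $\langle\DD^n\rangle$ if one of its arcs has both ends on one side of $Q$. In any other matching, no arc joins opposite sides. Indeed, such an arc would separate the other two sides, whose $2n$ points would then have at most $2n-2$ possible partners. Thus only $M_0,\dots,M_n$ contribute.

We have $\|M_k\|=2(1+3+\dots+(2k-1))=2k^2$. By Lemmas \ref{lem:length} and \ref{lem:Z}, the contribution of $M_k$ has degree at most
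\[\bigl(H_n(D)-n^2-2n-2k^2\bigr)+\bigl(k(k+2)-j(j+2)+2n-2jk\bigr)=H_n(D)-2n^2+2(k-j).\]
Since $k-j\leq n$, we obtain
\begin{equation}\label{eq:sharp}
\deg\langle\DD^n\rangle\leq H_n(D)-2n(n-1).
\end{equation}
By \eqref{eq:convert}, this is the stated inequality.

For equality, let $D$ be obtained from two disjoint circles by a second Reidemeister move that pushes one over the other. Then $c(D)=2$ and $|s_+(D)|=1$, so $D$ is not $+$-adequate and $H_n(D)=2n^2+2n$. The bracket $\langle\DD^n\rangle=\Delta_n^2$ has degree $4n$, so \eqref{eq:sharp} is an equality.
\end{proof}

The \emph{Jones diameter} of a knot $K$ is $jd_K=\limsup_{n\to\infty} 4n^{-2}\operatorname{span}_qJ_K^n(q)$. Kalfagianni and Lee \cite{KL23} proved that a non-adequate knot with crossing number $c(K)$ has $jd_K<2c(K)$. Theorem \ref{thm:sharp} makes this gap uniform.

\begin{cor}
If a knot $K$ is not adequate, then $jd_K\leq 2c(K)-2$.
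\end{cor}

\begin{proof}
Let $D$ be a diagram of $K$ with $c(K)$ crossings. Either $D$ or its mirror image is not $+$-adequate. Apply \eqref{eq:sharp} to that diagram and \eqref{eq:basic} to the other. Mirroring replaces $A$ by $A^{-1}$, so the span of $\langle\DD^n\rangle$ in $A$ is at most $(2c(K)-2)n^2+O(n)$.
\end{proof}

\end{document}
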